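\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cred}{\mathfrak{c}^{\mathrm{red}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{The coarse co-assembly map for spaces that contain no weakly embedded expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} In this paper, we study the coarse co-assembly map of Emerson and Meyer by means of a nonlinear substitute for coarse embeddings. We prove that this map is an isomorphism, with arbitrary coefficients, for every proper metric space that coarsely embeds into Hilbert space, whether or not it has bounded geometry. The same holds for every space with bounded geometry that contains no weakly embedded expander. A local form of the construction shows that the map is surjective for many expanders, including all graph sequences of large girth and all box spaces of finitely generated linear groups.

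\medskip
\noindent\textbf{2020 MR Subject Classification.} 19K35, 46L80, 51F30

\tableofcontents

\section{Introduction}

Let $X$ be a proper metric space and $D$ a $C^*$-algebra. The coarse co-assembly map
\[\mu^*_{X,D}:K_{*+1}(\cred(X,D))\longrightarrow KX^*(X,D)\]
was introduced by H. Emerson and R. Meyer \cite{EM06} as the cohomological counterpart of the coarse Baum-Connes assembly map. Its target is topological: it is the compactly supported $K$-theory of the system of Rips complexes of $X$. Its source is the $K$-theory of the reduced stable Higson corona, which is built from operator-valued functions that vary slowly at infinity. Bijectivity thus says that each coarse $K$-theory class has an essentially unique slowly varying representative. The map governs the existence of dual Dirac elements \cite{EM07}, and it enters the construction of secondary invariants on the Higson-Roe sequence \cite{EWZ21}.

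G. Yu \cite{Yu00} proved that the assembly map is bijective for all spaces with bounded geometry that coarsely embed into Hilbert space. Emerson and Meyer \cite{EM06} obtained the dual statement when $X$ is a countable \emph{group}. Their argument passes through the $\gamma$-element, so it depends on the group structure. They also treated scalable uniformly contractible spaces, and R. Willett \cite{Wil13} developed Mayer-Vietoris and homotopy arguments that apply to further special classes. To our knowledge, the dual of Yu's theorem has remained open for general metric spaces.

\begin{question}
Is the coarse co-assembly map an isomorphism for every space that coarsely embeds into Hilbert space? If so, how far can this hypothesis be weakened?
\end{question}

$\bullet$ \textbf{Negative side:} Some hypothesis is needed. Building on the counterexample to the coarse Novikov conjecture in \cite{OAI26}, A. Engel \cite{Eng26} has recently shown that $\mu^*_{X,\mathbb C}$ is not rationally surjective for a certain coarse disjoint union of graphs of bounded degree. For the assembly map, expanders obstruct surjectivity \cite{HLS02}. Without bounded geometry, the assembly map even fails to be injective on a union of round spheres, which coarsely embeds into Hilbert space \cite{Yu98}.

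$\bullet$ \textbf{Positive side:} The absence of expanders is strictly weaker than coarse embeddability. This was discovered by G. Arzhantseva and R. Tessera \cite{AT15,AT19}, and further examples were given by T. Delabie and A. Khukhro \cite{DK18}. J. Deng, Q. Wang and G. Yu \cite{DWY23} proved the coarse Baum-Connes conjecture for spaces of this kind that come from suitable group extensions. Moreover, many expanders embed into Hilbert space locally, in the fibred sense of X. Chen, Q. Wang and G. Yu \cite{CWY13}.

We answer the question as follows.

\begin{theorem}\label{thm:A}
Let $X$ be a discrete proper metric space. Assume that one of the following holds:
\begin{enumerate}
\item[(1)] $X$ coarsely embeds into Hilbert space;
\item[(2)] $X$ has bounded geometry and contains no weakly embedded expander.
\end{enumerate}
Then $\mu^*_{X,D}$ is an isomorphism for every $C^*$-algebra $D$.
\end{theorem}

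Both sides of $\mu^*_{X,D}$ are coarse invariants, so discreteness is no restriction. Case (2) covers the examples of \cite{AT15,AT19,DK18}. Case (1) covers Yu's union of spheres, for which co-assembly is therefore bijective although assembly is not injective. In particular, the theorem is not the formal dual of a statement about Roe algebras. Our second result allows expanders.

\begin{theorem}\label{thm:B}
Let $X$ be the coarse disjoint union of a sequence of finite metric spaces. Assume that one of the following holds:
\begin{enumerate}
\item[(1)] $X$ admits a fibred coarse embedding into Hilbert space;
\item[(2)] $X$ is a box space of a finitely generated group that contains no weakly embedded expander.
\end{enumerate}
Then $\mu^*_{X,D}$ is surjective for every $C^*$-algebra $D$.
\end{theorem}

This applies to graphs of large girth and to the box spaces of all finitely generated linear groups, such as $SL_3(\mathbb Z)$. We make no claim about injectivity in the presence of expanders; see \cite{Eng26} for that question.

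Each theorem is proved under a single weaker hypothesis, called coarse dispersion and local dispersion respectively. Yu's argument uses the Bott element centred at $f(y)$, where $f$ is a coarse embedding. We let the embedding depend on the Bott variable $v$, and use the map $v\mapsto v-f(v,y)$ instead. Lipschitz maps with auxiliary parameters go back to A. Connes, M. Gromov and H. Moscovici \cite{CGM93}. The main point is that a suitable $f$ can be built one block of coordinates at a time as soon as expanders are absent.

The paper is organized as follows. In Section \ref{s2}, we define coarse dispersion and compare it with the absence of expanders. In Section \ref{s3}, we recall the co-assembly map. In Section \ref{s4}, we reduce Theorem \ref{thm:A} to a vanishing statement for sequences of finite spaces. In Section \ref{s5}, we construct the maps $f(v,y)$. In Section \ref{s6}, we define a Bott map and prove that it is injective. In Section \ref{s7}, we show that it kills the relevant classes, which gives both theorems.

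\section{Coarsely dispersive spaces}\label{s2}

In this section, we formulate the hypotheses that the proofs use. We begin by fixing terminology.

All metric spaces below are discrete and proper, that is, bounded sets are finite. We write $B(x,r)$ for the closed ball. The space $X$ has \emph{bounded geometry} if $\sup_x|B(x,r)|<\infty$ for every $r$. A \emph{coarse embedding} into Hilbert space is a map $f$ satisfying
\[\rho_1(d(x,y))\leqslant\|f(x)-f(y)\|\leqslant\rho_2(d(x,y))\]
for some non-decreasing $\rho_1,\rho_2$ with $\rho_1(t)\to\infty$. In a \emph{coarse disjoint union} $\bigsqcup_nX_n$, one has $d(X_n,X_m)\to\infty$ as $n+m\to\infty$, $n\ne m$.

A map $g$ into a Euclidean space has \emph{$(R,\varepsilon)$-variation} if $|g(x)-g(y)|\leqslant\varepsilon$ whenever $d(x,y)\leqslant R$. Its variance with respect to a probability measure $\nu$ is
\[\Var_\nu(g)=\min_h\int|g-h|^2d\nu=\frac12\iint|g(x)-g(y)|^2\,d\nu(x)\,d\nu(y).\]

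\begin{definition}
An \emph{expander} is a sequence of finite graphs $G_n$ of uniformly bounded degree, with $|G_n|\to\infty$, whose edge boundaries satisfy $|\partial U|\geqslant h\min\{|U|,|G_n\setminus U|\}$ for a fixed $h>0$. It is \emph{weakly embedded} in $X$ if there are uniformly Lipschitz maps $\varphi_n:G_n\to X$ with $\max_x|\varphi_n^{-1}(x)|/|G_n|\to0$.
\end{definition}

\begin{definition}\label{def:disp}
A finite metric space $Y$ is \emph{$(R,\varepsilon,S)$-dispersive} if the following holds. For every probability measure $\nu$ on $Y$ such that $\nu(B(y,S))\leqslant\frac12$ for all $y\in Y$, there is a map $g$ from $Y$ to a Euclidean space with $(R,\varepsilon)$-variation and $\Var_\nu(g)>4$.
\begin{enumerate}
\item[(1)] A space $X$ is \emph{coarsely dispersive} if for all $R,\varepsilon>0$ there is $S$ such that every finite subset of $X$ is $(R,\varepsilon,S)$-dispersive.
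\item[(2)] A sequence $(X_n)$ of finite spaces is \emph{locally dispersive} if for all $R,\varepsilon>0$ there is $S$ with the following property: for each $l$ and all sufficiently large $n$, every subset of $X_n$ of diameter at most $l$ is $(R,\varepsilon,S)$-dispersive.
\end{enumerate}
\end{definition}

Coarse embeddability has a similar description, in which $\nu\times\nu$ is replaced by an arbitrary measure on distant pairs \cite{Tes09}.

\begin{example}\label{ex:ce}
A space with a coarse embedding $f$ into Hilbert space is coarsely dispersive. Indeed, put $c=\varepsilon/(1+\rho_2(R))$. Then $cf$ has $(R,\varepsilon)$-variation, and $\Var_\nu(cf)\geqslant c^2\rho_1(S)^2/4$ for every $\nu$ as in Definition \ref{def:disp}. This exceeds $4$ when $S$ is large.

Suppose that $\bigsqcup_nX_n$ has a fibred coarse embedding into Hilbert space \cite{CWY13}. Then there are fixed $\rho_1,\rho_2$ such that, for each $l$ and all large $n$, every subset of $X_n$ of diameter at most $l$ embeds with these control functions. The same estimate shows that $(X_n)$ is locally dispersive.
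\end{example}

\begin{proposition}\label{prop:exp}
A space $X$ with bounded geometry is coarsely dispersive if and only if it contains no weakly embedded expander.
\end{proposition}

The removal of a maximal non-expanding set in Step 1 below is the argument used for asymptotic expanders in \cite{KLVZ21,LSZ23}. Step 3 is a variant of the replacement product, see \cite{HLW06}.

\begin{proof}[\rm\textbf{Proof.}]
Let $\varphi_n:G_n\to X$ be an $R$-Lipschitz weak embedding of an expander, and let $\nu_n$ be the image of the uniform measure. By bounded geometry, $\sup_x\nu_n(B(x,S))\to0$ for every $S$. By the Poincar\'e inequality for expanders, a map with $(R,\varepsilon)$-variation has $\nu_n$-variance at most $C\varepsilon^2$, where $C$ does not depend on $n$. Hence $X$ is not coarsely dispersive.

Conversely, suppose that the condition fails for some $R$ and $\varepsilon$, and put $K=4/\varepsilon^2$. For each $n$ we obtain a finite $Y\subseteq X$ and a probability measure $\nu$ on $Y$ such that balls of radius $n$ have measure at most $\frac12$, and every real function with $(R,1)$-variation has variance at most $K$.

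Let $d_R$ be the path distance on $Y$ obtained by joining points at distance at most $R$. Testing with the functions $\min\{d_R(\cdot,A),t\}$ gives
\[\nu(A)\nu(B)\,d_R(A,B)^2\leqslant K\]
for all sets $A,B$ of positive measure. Taking $A=\{y\}$ and $B=Y\setminus B(y,n)$, we get $\nu(y)\leqslant 2KR^2/n^2$. Now make $\supp\nu$ into a graph by joining distinct points at distance at most $8R\sqrt K$. Its degree is bounded by a number $d_1$ independent of $n$, and any two disjoint sets of measure at least $\frac18$ are joined by an edge.

\textbf{Step 1.} Write $N(A)$ for the set of vertices outside $A$ that are adjacent to $A$. Let $Z$ be maximal among the sets with $\nu(Z)\leqslant\frac12$ and $\nu(N(Z))\leqslant\frac14\nu(Z)$. The complement of $Z\cup N(Z)$ has measure at least $\frac38$ and is not adjacent to $Z$. Hence $\nu(Z)<\frac18$. Put $V=\supp\nu\setminus Z$. We claim that
\begin{equation}\label{eq:vertex}
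\nu(N(A)\cap V)\geqslant\tfrac14\nu(A)\qquad\text{if }A\subseteq V,\ \nu(A)\leqslant\tfrac12\nu(V).
\end{equation}
If $\nu(A)\leqslant\frac38$, this follows from the maximality of $Z$, because $N(Z\cup A)\subseteq N(Z)\cup(N(A)\cap V)$. If $\nu(A)>\frac38$, then $V\setminus(A\cup N(A))$ has measure less than $\frac18$. So $\nu(N(A)\cap V)\geqslant\nu(A)-\frac18\geqslant\frac14\nu(A)$.

\textbf{Step 2.} For $A\subseteq V$, let $c(A)$ be the sum of $\min\{\nu(x),\nu(y)\}$ over the edges with $x\in A$ and $y\in V\setminus A$. Suppose that $\nu(A)\leqslant\frac12\nu(V)$. Let $A_1$ consist of the $x\in A$ that have a neighbour $y\in V\setminus A$ with $\nu(y)\geqslant\nu(x)$. Then $\nu(A_1)\leqslant c(A)$. A vertex of $N(A\setminus A_1)\cap V$ either lies in $A_1$, or lies outside $A$ and is lighter than one of its neighbours in $A$. Thus this set has measure at most $2c(A)$, and \eqref{eq:vertex} gives $\nu(A)-c(A)\leqslant8c(A)$. By symmetry,
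\[c(A)\geqslant\tfrac19\min\{\nu(A),\nu(V\setminus A)\}\qquad\text{for all }A\subseteq V.\]

\textbf{Step 3.} Choose $m$ with $m\nu(x)\geqslant1$ on $V$, and put $m_x=\lceil m\nu(x)\rceil\leqslant2m\nu(x)$. There are constants $d_0,h_0>0$ such that graphs of degree at most $d_0$ and edge expansion at least $h_0$ exist on any number of vertices. Replace each $x\in V$ by such a graph $C_x$ on $m_x$ vertices. Replace each edge $xy$ by a matching of size $\min\{m_x,m_y\}$ between $C_x$ and $C_y$. The resulting graph $G$ has degree at most $d_0+d_1$.

Given $U\subseteq G$, let $U'$ be the union of those $C_x$ of which $U$ contains more than half, and put $\delta=|U\triangle U'|$. Then
\[h_0\delta\leqslant|\partial U|,\qquad|\partial U'|\leqslant|\partial U|+(d_0+d_1)\delta,\qquad\min\{|U'|,|G\setminus U'|\}\leqslant18|\partial U'|,\]
where the last inequality comes from Step 2. Hence the edge expansion of $G$ is bounded below independently of $n$. The map $G\to X$ that collapses $C_x$ to $x$ is $8R\sqrt K$-Lipschitz, and each fibre contains at most a fraction $3\max_y\nu(y)$ of $G$. This fraction tends to $0$ with $1/n$, so we have obtained a weakly embedded expander.
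\end{proof}

\begin{example}\label{ex:box}
Let $\Gamma$ be a finitely generated group with no weakly embedded expander, and let $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be normal subgroups of finite index with trivial intersection. For fixed $l$ and large $n$, each subset of $\Gamma/\Gamma_n$ of diameter at most $l$ is isometric to a subset of $\Gamma$. By Proposition \ref{prop:exp}, the sequence $(\Gamma/\Gamma_n)$ is locally dispersive. This applies to finitely generated linear groups, since they coarsely embed into Hilbert space \cite{GHW05}.
\end{example}

\section{The coarse co-assembly map}\label{s3}

In this section, we recall the construction of \cite{EM06} and restate the problem in terms of constant functions.

Let $\K$ be the algebra of compact operators on $\ell^2(\mathbb N)$. Tensor products are minimal. Let $\Delta(X)$ be the simplicial complex whose simplices are all the non-empty finite subsets of $X$. We regard its points as finitely supported probability measures. The Rips complex $P_d(X)\subseteq\Delta(X)$ consists of the simplices of diameter at most $d$. For a function $a$ on a simplex $\sigma$, put
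\[\osc(a,\sigma)=\sup_{p,p'\in\sigma}\|a(p)-a(p')\|.\]

\begin{definition}
For a subcomplex $Q\subseteq\Delta(X)$, let $\A(Q,D)$ be the algebra of continuous functions $a:Q\to D\otimes\K$ such that, for every $d\geqslant0$,
\begin{enumerate}
\item[(1)] $\|a\|_d=\sup\{\|a(p)\|:p\in Q\cap P_d(X)\}$ is finite;
\item[(2)] for each $\varepsilon>0$, only finitely many simplices $\sigma$ of $Q\cap P_d(X)$ have $\osc(a,\sigma)>\varepsilon$.
\end{enumerate}
\end{definition}

With the seminorms $\|\cdot\|_d$, this is a $\sigma$-$C^*$-algebra. Throughout, $K_*$ denotes representable $K$-theory \cite{Phi89,Phi91}. It extends the $K$-theory of $C^*$-algebras, is stable and homotopy invariant, and has six-term exact sequences. The group $K_1(A)$ consists of the homotopy classes of unitaries in $1+\K\otimes A$.

Two points at bounded distance in a Rips complex lie in a common simplex of a larger Rips complex. Therefore $\A(\Delta(X),D)$ consists of the functions that are bounded and of vanishing variation on every $P_d(X)$, in the sense of \cite{EM06}. Define $\A^{\mathrm{red}}(\Delta(X),D)$ in the same way, allowing values in the multiplier algebra $\mathcal M=\mathcal M(D\otimes\K)$, but requiring $a(p)-a(p')\in D\otimes\K$ for all $p,p'$. Let $\mathfrak J(X,D)$ be the ideal of $D\otimes\K$-valued functions that vanish at infinity on each $P_d(X)$. There is an exact sequence \cite{EM06}
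\begin{equation}\label{eq:EM}
0\to\mathfrak J(X,D)\to\A^{\mathrm{red}}(\Delta(X),D)\to\cred(X,D)\to0,
\end{equation}
whose quotient is the reduced stable Higson corona.

\begin{definition}[\cite{EM06}]
The \emph{coarse $K$-theory} of $X$ is $KX^*(X,D)=K_*(\mathfrak J(X,D))$. The \emph{coarse co-assembly map} $\mu^*_{X,D}$ is the boundary map of \eqref{eq:EM}.
\end{definition}

\begin{lemma}\label{lem:const}
Let $\iota:D\otimes\K\to\A(\Delta(X),D)$ be the inclusion of the constant functions.
\begin{enumerate}
\item[(1)] If $\iota_*$ is an isomorphism, so is $\mu^*_{X,D}$.
\item[(2)] If the image of $K_*(\mathfrak J(X,D))$ in $K_*(\A(\Delta(X),D))$ lies in the image of $\iota_*$, then $\mu^*_{X,D}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}[\rm\textbf{Proof.}]
The constant functions map the extension $0\to D\otimes\K\to\mathcal M\to\mathcal M/(D\otimes\K)\to0$ into the extension
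\[0\to\A(\Delta(X),D)\to\A^{\mathrm{red}}(\Delta(X),D)\to\mathcal M/(D\otimes\K)\to0.\]
Recall that $K_*(\mathcal M)=0$. In case (1), the five lemma gives $K_*(\A^{\mathrm{red}}(\Delta(X),D))=0$. In case (2), the first map of \eqref{eq:EM} induces zero on $K$-theory.
\end{proof}

\section{Reduction to sequences of finite metric spaces}\label{s4}

In this section, we cut $X$ into annuli, as is done for the assembly map in \cite{CWY13,WY20}. Mayer-Vietoris sequences for the stable Higson corona appear in \cite{Wil13}; we prove the version that we need.

\begin{lemma}\label{lem:Q}
Let $Q\subseteq\Delta(X)$ be a contractible subcomplex that contains all but finitely many simplices of each $P_d(X)$. Then the restriction $\A(\Delta(X),D)\to\A(Q,D)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}[\rm\textbf{Proof.}]
Since both complexes are contractible, there is a strong deformation retraction $(h_s)_{s\in[0,1]}$ of $\Delta(X)$ onto $Q$. It moves only finitely many simplices of $P_d(X)$, and their tracks lie in a finite subcomplex. Hence $a\mapsto a\circ h_1$ is a continuous homomorphism $\A(Q,D)\to\A(\Delta(X),D)$ that splits the restriction, and $a\mapsto a\circ h_s$ is the required homotopy.
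\end{proof}

\begin{definition}
Let $\bY=(Y_n)$ be a sequence of finite metric spaces with base points $o_n\in Y_n$, and let $\bD=(D_n)$ be a sequence of $C^*$-algebras. For $a_n\in C(\Delta(Y_n),D_n\otimes\K)$, let $\osc_d(a_n)$ be the largest oscillation of $a_n$ on a simplex of $P_d(Y_n)$. Define $\A(\bY,\bD)$ to be the $\sigma$-$C^*$-algebra of sequences $(a_n)$ such that, for every $d$,
\[\sup_n\sup_{p\in P_d(Y_n)}\|a_n(p)\|<\infty\qquad\text{and}\qquad\lim_{n\to\infty}\osc_d(a_n)=0.\]
It contains the algebra $\prod_n(D_n\otimes\K)$ of bounded sequences of constant functions. We put
\[F_*(\bY,\bD)=\operatorname{coker}\Big(K_*\big(\textstyle\prod_n(D_n\otimes\K)\big)\to K_*(\A(\bY,\bD))\Big).\]
\end{definition}

Evaluation at the base points is a retraction onto $\prod_n(D_n\otimes\K)$. If $\A_0(\bY,\bD)$ denotes its kernel, then $F_*(\bY,\bD)\cong K_*(\A_0(\bY,\bD))$, naturally in $\bD$.

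\begin{proposition}\label{prop:red}
Suppose that $F_*(\bY,\bD)=0$ for every sequence $\bY$ of non-empty finite subsets of $X$ and every $\bD$. Then $\iota_*$ is an isomorphism for every $D$.
\end{proposition}

\begin{proof}[\rm\textbf{Proof.}]
The assertion is clear if $X$ is finite. Otherwise, fix $x_0\in X$ and choose $0=r_0<r_1<\cdots$ such that $r_{j+1}-r_j\geqslant j+1$ and all the shells
\[Z_j=\{x\in X:r_j\leqslant d(x,x_0)<r_{j+1}\}\]
are non-empty. Put $Y_n=Z_{2n}\cup Z_{2n+1}\cup Z_{2n+2}$ and $Q=\bigcup_{n\geqslant0}\Delta(Y_n)$. Each $\Delta(Y_n)$ meets the union of the previous ones in a face, so $Q$ is contractible. A simplex outside $Q$ meets shells $Z_i,Z_j$ with $j\geqslant i+2$, so its diameter exceeds $i$. Hence Lemma \ref{lem:Q} applies to $Q$.

Let $Q^0$ and $Q^1$ be the disjoint unions of the $\Delta(Y_n)$ with $n$ even and with $n$ odd. Their intersection is $Q^{01}=\bigsqcup_{n\geqslant1}\Delta(Z_{2n})$, and $\A(Q,D)$ is the pull-back of $\A(Q^0,D)$ and $\A(Q^1,D)$ over $\A(Q^{01},D)$.

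We check that both restrictions to $Q^{01}$ are surjective. Let $a=(a_n)_{n\geqslant1}\in\A(Q^{01},D)$. Choose $0<t_n\leqslant n$ with $t_n\to\infty$ and $\osc_{5t_n}(a_n)\to0$. Let $\pi_n:X\to Z_{2n}$ be a nearest point map, and let
\[\theta_n(x)=\max\{0,1-d(x,Z_{2n})/t_n\}.\]
Extend both affinely to $\Delta(X)$, and put $b_n=\theta_n\cdot(a_n\circ\pi_n)$ and $b_0=0$. Then $b_n$ equals $a_n$ on $\Delta(Z_{2n})$ and vanishes on the other components of $Q^{01}$. If $\theta_n$ is not identically zero on a simplex $\sigma$ of diameter at most $d\leqslant t_n$, then $\pi_n(\sigma)$ has diameter at most $2t_n+3d\leqslant5t_n$. It follows that
\[\osc(b_n,\sigma)\leqslant\osc_{5t_n}(a_n)+\frac d{t_n}\big(\|a\|_0+\osc_{5t_n}(a_n)\big),\]
which tends to $0$. Thus the functions $(b_n+b_{n+1})|_{\Delta(Y_n)}$ give the required extensions of $a$.

We obtain a Mayer-Vietoris sequence. By hypothesis, each of $\A(Q^0,D)$, $\A(Q^1,D)$ and $\A(Q^{01},D)$ has the same $K$-theory as its subalgebra of bounded locally constant functions. Since $K$-theory commutes with products of stable $C^*$-algebras \cite{WY20}, the difference of the restriction maps becomes
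\[\prod_{n\geqslant0}K_*(D)\to\prod_{n\geqslant1}K_*(D),\qquad(\xi_n)\mapsto\big((-1)^n(\xi_n-\xi_{n-1})\big).\]
This map is onto, and its kernel consists of the constant sequences. The proposition follows.
\end{proof}

\section{Nonlinear coarse embeddings}\label{s5}

In this section, we convert dispersion into a family of maps $v\mapsto v-f(v,y)$. They vary slowly with $y$, and for each fixed $v$ they can be small only on a bounded set of points $y$.

\begin{theorem}\label{thm:nonlinear}
Let $Y$ be an $(R,\varepsilon,S/2)$-dispersive finite metric space. There exist a Euclidean space $E$ of positive even dimension and a bounded continuous map $f:E\times Y\to E$ such that, for every $v\in E$,
\begin{enumerate}
\item[(1)] $f(v,\cdot)$ has $(R,\varepsilon)$-variation;
\item[(2)] $|v-f(v,x)|^2+|v-f(v,y)|^2>2$ whenever $d(x,y)>S$.
\end{enumerate}
\end{theorem}

We view the blocks of coordinates of $v$ as the successive moves of an opponent in a repeated game. The statement is then an instance of D. Blackwell's approachability \cite{Bla56}, and we prove it by the method of multiplicative weights \cite{FS97}.

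\begin{proof}[\rm\textbf{Proof.}]
Let $\Omega=\{(x,y)\in Y\times Y:d(x,y)>S\}$. If $\Omega$ is empty, take $E=\mathbb R^2$ and $f=0$. We assume from now on that it is not.

\textbf{Step 1.} For a probability measure $\pi$ on $\Omega$, let $\nu_\pi$ be the average of its two marginals. A ball of radius $S/2$ contains at most one point of each pair in $\Omega$, so it has $\nu_\pi$-measure at most $\frac12$. Hence some map with $(R,\varepsilon)$-variation has $\nu_\pi$-variance greater than $4$. This inequality is an open condition on $\pi$. By compactness, there are finitely many maps $g_j:Y\to H_j$ with $(R,\varepsilon)$-variation, and a partition of unity $(\theta_j)$ on $\operatorname{Prob}(\Omega)$, such that $\Var_{\nu_\pi}(g_j)>4$ whenever $\theta_j(\pi)>0$. Put
\[g_\pi=\bigoplus_j\theta_j(\pi)^{1/2}g_j:Y\to H=\bigoplus_jH_j.\]
We may assume that $\dim H$ is even. The map $g_\pi$ depends continuously on $\pi$, has $(R,\varepsilon)$-variation, and satisfies $\Var_{\nu_\pi}(g_\pi)>4$.

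\textbf{Step 2.} Let $M=\sup_{\pi,y}|g_\pi(y)|$ and $L=(2M+2)^2$. For $h\in H$ and $\omega=(x,y)\in\Omega$, define
\[\ell(\pi,h,\omega)=\min\Big\{L,\ \tfrac12|h-g_\pi(x)|^2+\tfrac12|h-g_\pi(y)|^2\Big\}.\]
We claim that
\begin{equation}\label{eq:loss}
\sum_{\omega\in\Omega}\pi(\omega)\,\ell(\pi,h,\omega)\geqslant4\qquad\text{for all }\pi\text{ and }h.
\end{equation}
If $|h|\leqslant M+2$, no truncation occurs, and the sum equals $\int|h-g_\pi|^2d\nu_\pi\geqslant\Var_{\nu_\pi}(g_\pi)$. If $|h|>M+2$, every $\ell(\pi,h,\omega)$ is at least $4$.

\textbf{Step 3.} Fix an integer $T>L\log|\Omega|$, and let $E=H^T$ with the norm $|v|^2=T^{-1}\sum_t|v_t|^2$. Given $v=(v_1,\dots,v_T)$, start from $w_1\equiv1$ and define recursively
\[W_t=\sum_\omega w_t(\omega),\qquad\pi_t=w_t/W_t,\qquad w_{t+1}(\omega)=w_t(\omega)\,e^{-\ell(\pi_t,v_t,\omega)/L}.\]
Each $\pi_t$ is a continuous function of $v_1,\dots,v_{t-1}$. Put
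\[f(v,y)=\big(g_{\pi_1}(y),\dots,g_{\pi_T}(y)\big).\]
This map is continuous and bounded by $M$. Because the norm of $E$ is an average, (1) holds regardless of the size of $T$.

Since $e^{-z}\leqslant1-z/2$ on $[0,1]$, inequality \eqref{eq:loss} gives $W_{t+1}\leqslant(1-2/L)W_t$. So for every $\omega=(x,y)\in\Omega$,
\[\exp\Big(-\frac1L\sum_{t=1}^T\ell(\pi_t,v_t,\omega)\Big)\leqslant W_{T+1}\leqslant|\Omega|\,e^{-2T/L}.\]
Taking logarithms, we conclude that
\[\tfrac12|v-f(v,x)|^2+\tfrac12|v-f(v,y)|^2\geqslant\frac1T\sum_{t=1}^T\ell(\pi_t,v_t,\omega)\geqslant2-\frac{L\log|\Omega|}T>1.\qedhere\]
\end{proof}

\section{Construction of the Bott map}\label{s6}

In this section, we fix $\bY$ and abbreviate $F_*(\bY,\bD)$ to $F_*(\bD)$. This is a functor with respect to sequences of $*$-homomorphisms. We shall construct an injective Bott map on it, in which the dimension may depend on $n$.

\subsection{Formal properties}

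\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item[(1)] $F_*$ takes termwise split extensions to split exact sequences, and the corner embeddings $D_n\to D_n\otimes\K$ induce an isomorphism.
\item[(2)] Termwise homotopic sequences of $*$-homomorphisms induce the same map on $F_*$. No uniformity in $n$ is required.
\item[(3)] The boundary map of the cone extensions is an isomorphism $F_0((D_n))\cong F_1((C_0(0,1)\otimes D_n))$.
\item[(4)] Every element of $F_1(\bD)$ is represented by a unitary in $1+\A(\bY,\bD)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\rm\textbf{Proof.}]
(1) The functor $\A_0(\bY,\cdot)$ preserves split extensions. Under an identification $\K\otimes\K\cong\K$, the corner embedding becomes conjugation by a fixed isometry of $\ell^2(\mathbb N)$. This isometry is a multiplier of $\A_0(\bY,\bD)$, so the conjugation induces the identity on $K$-theory.

(2) By N. Higson's theorem \cite{Hig88}, a stable split exact functor from $C^*$-algebras to abelian groups is homotopy invariant. Apply it to $B\mapsto F_*((B\otimes D_n))$. It follows that the two endpoint evaluations $(C[0,1]\otimes D_n)\to(D_n)$ induce the same map.

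(3) Multiplication by the coordinate of $(0,1]$ shows that $\A_0(\bY,\cdot)$ takes the cone extensions to an exact sequence. Its middle term has zero $K$-theory by (2).

(4) By (1), the composite $\A_0(\bY,\bD)\to\K\otimes\A_0(\bY,\bD)\to\A_0(\bY,(D_n\otimes\K))\cong\A_0(\bY,\bD)$ is onto on $K_1$. So every class comes from a unitary in $1+\K\otimes\A_0(\bY,\bD)$.
\end{proof}

\subsection{The Bott map and its injectivity}

Let $E$ be a Euclidean space of positive even dimension, $E^+$ its one-point compactification, and $\Sigma_E$ its spinor space. Write $\gamma$ for the grading operator and $c(w)$ for Clifford multiplication, so that $c(w)$ is odd and self-adjoint with $c(w)^2=|w|^2$. Put $\vartheta(w)=4\pi\min\{|w|,\frac14\}$ and
\[q(w)=\tfrac12\big(1+\cos\vartheta(w)\,\gamma+\sin\vartheta(w)\,c(w/|w|)\big),\qquad q_\infty=\tfrac12(1-\gamma).\]
Then $q(w)$ is a projection, equal to $q_\infty$ when $|w|\geqslant\frac14$. The map $(\lambda,w)\mapsto\lambda\gamma+c(w)$ is a linear isometry, and the exponential map of the unit sphere is $1$-Lipschitz. Hence $q$ is $2\pi$-Lipschitz in every dimension. In $K_0(A_E)$, where $A_E=C(E^+,\operatorname{End}\Sigma_E)$, the class $[q]-[q_\infty]$ is the Bott generator.

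For a $C^*$-algebra $B$ and a unitary $u\in1+B$, put
\[\beta(w,u)=\big(1+q(w)\otimes(u-1)\big)\big(1+q_\infty\otimes(u-1)\big)^*.\]
This is a unitary in $1+\operatorname{End}\Sigma_E\otimes B$. It equals $1$ if $|w|\geqslant\frac14$ or if $u=1$, and
\begin{equation}\label{eq:lip}
\|\beta(w,u)-\beta(w',u')\|\leqslant4\pi|w-w'|+2\|u-u'\|.
\end{equation}

\begin{definition}
For a sequence $(E_n)$ of such spaces, the \emph{Bott map}
\[\beta_*:F_*((D_n))\to F_*((A_{E_n}\otimes D_n))\]
is the difference of the maps induced by $x\mapsto q\otimes x$ and $x\mapsto q_\infty\otimes x$.
\end{definition}

Thus $\beta_*$ sends the class of a unitary $(u_n)$ to the class of the functions $p\mapsto\beta(\,\cdot\,,u_n(p))$.

\begin{proposition}\label{prop:bott}
The Bott map is injective.
\end{proposition}

\begin{proof}[\rm\textbf{Proof.}]
Let $(B_n)$ be a sequence of unital $C^*$-algebras. Projections $e_n\in B_n\otimes\K$ define homomorphisms $x\mapsto e_n\otimes x$, and hence a map $F_*(\bD)\to F_*((B_n\otimes D_n))$. This map is additive under orthogonal sums. By Lemma \ref{lem:formal}(2), it depends only on the homotopy classes of the $e_n$. We therefore obtain a homomorphism
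\[\prod_nK_0(B_n)\to\operatorname{Hom}\big(F_*(\bD),F_*((B_n\otimes D_n))\big),\]
natural in $(B_n)$. For $B_n=A_{E_n}$, it sends the sequence of Bott classes $b_n=[q]-[q_\infty]$ to $\beta_*$.

Choose a $K$-homology class of $A_{E_n}$ whose pairing with $b_n$ is $1$. By \cite{Cun87}, it is given by two representations $\varphi_n^\pm$ on $\ell^2(\mathbb N)$ that agree modulo $\K$. The algebra
\[B_n'=\{(a,T)\in A_{E_n}\oplus\mathcal B(\ell^2(\mathbb N)):T-\varphi_n^-(a)\in\K\}\]
is an extension of $A_{E_n}$ by $\K$, with two splittings $s_n^\pm(a)=(a,\varphi_n^\pm(a))$. Let $B_n$ be its unitization. The value of the pairing means that
\[(s_n^+)_*b_n-(s_n^-)_*b_n=[e]\quad\text{in }K_0(B_n),\]
where $e\in\K$ is a projection of rank one. Consequently $(s^+_*-s^-_*)\beta_*$ is the composite
\[F_*(\bD)\to F_*((\K\otimes D_n))\to F_*((B_n'\otimes D_n))\to F_*((B_n\otimes D_n)).\]
Each of these three maps is injective by Lemma \ref{lem:formal}(1).
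\end{proof}

\section{Proof of the main theorems}\label{s7}

In this section, we use the maps of Theorem \ref{thm:nonlinear} to show that the Bott map annihilates the classes in question.

\subsection{Coarsely dispersive spaces}

By Example \ref{ex:ce} and Proposition \ref{prop:exp}, Theorem \ref{thm:A} is contained in the following result.

\begin{theorem}\label{thm:main}
If $X$ is coarsely dispersive, then $\iota_*$ and $\mu^*_{X,D}$ are isomorphisms for every $D$.
\end{theorem}

\begin{proof}[\rm\textbf{Proof.}]
By Lemma \ref{lem:const}, Proposition \ref{prop:red} and Lemma \ref{lem:formal}(3), it is enough to prove that $F_1(\bY,\bD)=0$ for every sequence $\bY$ of finite subsets of $X$ and every $\bD$. Let $u=(u_n)\in1+\A(\bY,\bD)$ be a unitary.

\textbf{Step 1.} For each integer $k\geqslant4$, choose $S(k)$ such that all finite subsets of $X$ are $(k,1/k,S(k)/2)$-dispersive. For fixed $k$ we have $\osc_{S(k)}(u_n)\to0$. So there are integers $k_n\geqslant4$ with
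\[k_n\to\infty\qquad\text{and}\qquad\osc_{S(k_n)}(u_n)\to0.\]
Apply Theorem \ref{thm:nonlinear} to $Y_n$ with $R=k_n$, $\varepsilon=1/k_n$ and $S=S(k_n)$. We obtain $f_n:E_n\times Y_n\to E_n$, which we extend affinely to $E_n\times\Delta(Y_n)$. For each $v$, the set
\[Y_n(v)=\{y\in Y_n:|v-f_n(v,y)|<1\}\]
has diameter at most $S(k_n)$.

Put $\lambda_y(v)=\max\{0,1-|v-f_n(v,y)|\}$ and $\Lambda(v)=\sum_y\lambda_y(v)$. Define a continuous map $\kappa_n:E_n\to\Delta(Y_n)$ by
\[\kappa_n(v)=\frac{\sum_y\lambda_y(v)\,y+\max\{0,\frac12-\Lambda(v)\}\,o_n}{\max\{\frac12,\Lambda(v)\}}.\]
Let $\sigma$ be a simplex of $P_{k_n}(Y_n)$, and suppose that $|v-f_n(v,p)|<\frac14$ for some $p\in\sigma$. Then $\lambda_y(v)>\frac12$ for every vertex $y$ of $\sigma$, and therefore
\begin{equation}\label{eq:near}
\sigma\cup\{\kappa_n(v)\}\subseteq\Delta(Y_n(v)).
\end{equation}

\textbf{Step 2.} Let $J\subseteq[0,1]^2$ be the arc formed by the three sides $\{s=0\}$, $\{t=1\}$ and $\{s=1\}$. It runs from $(s,t)=(0,0)$ to $(1,0)$. For $p\in\Delta(Y_n)$, $(s,t)\in J$ and $v\in E_n$, put
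\[U_n(p)(s,t,v)=\beta\Big(v-tf_n(v,p),\ u_n\big((1-s)p+s\kappa_n(v)\big)\Big).\]
Since $f_n$ is bounded, this equals $1$ for all $v$ outside a compact set. So $U_n$ is a continuous map from $\Delta(Y_n)$ to the unitaries in $1+C(J)\otimes A_{E_n}\otimes D_n\otimes\K$.

Let $\sigma$ be a simplex of diameter at most $d\leqslant k_n$. For fixed $(s,t,v)$, we estimate the oscillation on $\sigma$ by \eqref{eq:lip}.
\begin{itemize}
\item If $s=0$, it is at most $4\pi/k_n+2\osc_d(u_n)$.
\item If $s=1$, it is at most $4\pi/k_n$.
\item If $t=1$, then either the function is identically $1$ on $\sigma$, or \eqref{eq:near} holds. In the latter case all the arguments of $u_n$ lie in $\Delta(Y_n(v))$, so the oscillation is at most $4\pi/k_n+2\osc_{S(k_n)}(u_n)$.
\end{itemize}
Hence $\osc_d(U_n)\to0$ for every $d$, and $(U_n)$ defines a class in $F_1((C(J)\otimes A_{E_n}\otimes D_n))$.

\textbf{Step 3.} At the endpoint $(0,0)$ we find the functions $\beta(v,u_n(p))$, which represent $\beta_*[u]$. At the endpoint $(1,0)$ we find the functions $\beta(v,u_n(\kappa_n(v)))$. These do not depend on $p$, so they represent $0$ in $F_1$. By Lemma \ref{lem:formal}(2), $\beta_*[u]=0$. By Proposition \ref{prop:bott}, $[u]=0$.
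\end{proof}

\subsection{Locally dispersive sequences}

When only balls are dispersive, we use a second Bott variable to select a ball. For Euclidean spaces $W,E$ of positive even dimension and a unitary $u$, let $\beta^2(u)$ denote the function $(z,v)\mapsto\beta(z,\beta(v,u))$ on $W\times E$.

\begin{lemma}\label{lem:smooth}
Let $S\geqslant k\geqslant4$, and let $Y$ be a finite metric space in which every ball of radius $8S$ is $(k,1/k,S/2)$-dispersive. Let $B$ be a $C^*$-algebra, and let $\omega$ be a continuous map from $P_S(Y)$ to the unitaries in $1+B$. Then, for suitable $W$ and $E$, the map
\[\beta^2\circ\omega:P_k(Y)\to1+A_W\otimes A_E\otimes B\]
is homotopic, through unitary-valued maps, to a map whose oscillation on every simplex is at most $8\pi/k$.
\end{lemma}

\begin{proof}[\rm\textbf{Proof.}]
\textbf{Step 1.} Use barycentric coordinates to embed $P=P_S(Y)$ in $\mathbb R^Y\subseteq W=\mathbb R^Y\oplus\mathbb R^Y$. Choose an open neighbourhood $N$ of $P$ and a retraction $r=(r_i)_{i\in Y}:N\to P$. Every point of $P$ has a coordinate at least $1/|Y|$. So there is $\eta>0$ such that
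\begin{equation}\label{eq:eta}
p\in P,\ |z-p|\leqslant\eta\quad\Longrightarrow\quad z\in N\ \text{ and }\ \supp r(z)\cap\supp p\neq\emptyset.
\end{equation}

For $i\in Y$, let $f_i:E_i\times B(i,8S)\to E_i$ be given by Theorem \ref{thm:nonlinear}, and extend it by zero to $E_i\times Y$. Put $E=\bigoplus_iE_i$. For $z\in N$, $v\in E$ and $y\in Y$, define
\[\delta(z,y)=\sum_ir_i(z)\,d(i,y),\qquad\Phi(z,v,y)=v-\bigoplus_ir_i(z)^{1/2}f_i\big(r_i(z)^{-1/2}v_i,\,y\big),\]
where a summand with $r_i(z)=0$ is read as $0$. As the $f_i$ are bounded, $\Phi$ is continuous and $\Phi-v$ is bounded. We extend $\delta$ and $\Phi$ affinely in the last variable.

If $\delta(z,y)<7S$, then $y\in B(i,8S)$ for all $i\in\supp r(z)$. Both conclusions of Theorem \ref{thm:nonlinear} are inequalities between squared norms, so they survive averaging with the weights $r_i(z)$. It follows that $\Phi(z,v,\cdot)$ has $(k,1/k)$-variation on $\{y:\delta(z,y)<7S\}$, and that
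\[Y(z,v)=\{y\in Y:\delta(z,y)<7S,\ |\Phi(z,v,y)|<1\}\]
has diameter at most $S$. Whenever this set is non-empty, let $\kappa(z,v)$ be the probability measure on it with weights proportional to $(7S-\delta(z,y))(1-|\Phi(z,v,y)|)$. The map $\kappa$ is continuous where it is defined.

\textbf{Step 2.} Consider the open set
\[O=\{(z,v,p)\in N\times E\times P_k(Y):\delta(z,p)<5S,\ |\Phi(z,v,p)|<\tfrac34\}.\]
On $O$ we have $\supp p\subseteq Y(z,v)$. So for $s\in[0,1]$ the point $\kappa_s=(1-s)\kappa(z,v)+sp$ is defined and lies in $\Delta(Y(z,v))\subseteq P$. Put
\[M_s(p)(z,v)=\beta\Big(\eta^{-1}(z-\kappa_s),\ \beta\big(\Phi(z,v,p),\omega(\kappa_s)\big)\Big)\]
on $O$, and $M_s(p)(z,v)=1$ elsewhere. If this value differs from $1$, then $|z-\kappa_s|<\eta/4$, so $\supp r(z)$ meets $Y(z,v)$ by \eqref{eq:eta}. In that case
\begin{equation}\label{eq:supp}
\operatorname{dist}(z,P)\leqslant\eta/4,\qquad\delta(z,p)\leqslant2S,\qquad|\Phi(z,v,p)|\leqslant\tfrac14.
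\end{equation}
These inequalities define a compact subset of $O$. Hence $(M_s)$ is a homotopy of continuous maps from $P_k(Y)$ to the unitaries in $1+A_W\otimes A_E\otimes B$.

Fix $(z,v)$ and a simplex $\sigma$ of $P_k(Y)$. If $M_0(p)(z,v)\ne1$ for some $p\in\sigma$, then \eqref{eq:supp} shows that $(z,v,p')\in O$ for all $p'\in\sigma$. Since $\kappa_0$ does not depend on $p'$, two applications of \eqref{eq:lip} give $\osc(M_0,\sigma)\leqslant8\pi/k$.

\textbf{Step 3.} The formula
\[M_1(p)(z,v)=\beta\Big(\eta^{-1}(z-p),\ \beta\big(\Phi(z,v,p),\omega(p)\big)\Big)\]
holds for all $z\in N$, because its right-hand side equals $1$ outside $O$ by \eqref{eq:eta}. Deform $\Phi(z,v,p)$ linearly to $v$, keeping the value $1$ for $z\notin N$. Then deform $\eta^{-1}(z-p)$ linearly to $z$. Throughout, the value is $1$ outside a fixed compact subset of $W\times E$. This joins $M_1$ to $\beta^2\circ\omega$, so $M_0$ is the required map.
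\end{proof}

By Examples \ref{ex:ce} and \ref{ex:box}, Theorem \ref{thm:B} is contained in the following result.

\begin{theorem}
Let $X$ be the coarse disjoint union of a locally dispersive sequence $\mathbf X=(X_n)$. Then $\mu^*_{X,D}$ is surjective for every $D$.
\end{theorem}

\begin{proof}[\rm\textbf{Proof.}]
\textbf{Step 1.} Choose base points $o_n\in X_n$, let $Z$ be the set of these points, and let $\bD$ be the constant sequence $D$. Lemma \ref{lem:Q} applies to $Q=\Delta(Z)\cup\bigsqcup_n\Delta(X_n)$. There is an exact sequence
\[0\to\A_0(\mathbf X,\bD)\to\A(Q,D)\to\A(\Delta(Z),D)\to0,\]
which is split by extending functions by constants over each $\Delta(X_n)$. The map $o_n\mapsto n^2$ is a coarse embedding of $Z$ into $\mathbb R$, so Theorem \ref{thm:main} applies to $Z$. We conclude that
\[K_*(\A(\Delta(X),D))=\iota_*K_*(D)\oplus F_*(\mathbf X,\bD),\]
where the projection onto the second summand is restriction to the simplices $\Delta(X_n)$. By Lemma \ref{lem:const}(2), it remains to show that the restriction map $K_*(\mathfrak J(X,D))\to F_*(\mathbf X,\bD)$ is zero. This map commutes with the boundary maps of the cone extension of $D$. So by Lemma \ref{lem:formal}(3), it suffices to treat degree one for all $D$.

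\textbf{Step 2.} Let $u\in1+\mathfrak J(X,D)$ be a unitary, with restrictions $u_n$ to $\Delta(X_n)$. For each $k\geqslant4$, choose $S(k)\geqslant k$ such that $S(k)/2$ is a constant of local dispersion for $R=k$ and $\varepsilon=1/k$. Take $k_n\to\infty$ so slowly that the following hold for all large $n$, with $S_n=S(k_n)$:
\begin{itemize}
\item the balls of radius $8S_n$ in $X_n$ are $(k_n,1/k_n,S_n/2)$-dispersive;
\item $\|u_n-1\|\leqslant\frac12$ on $P_{S_n}(X_n)$.
\end{itemize}
Each $u_n$ is homotopic to a constant, so the finitely many remaining terms may be replaced by $1$ without changing the class in $F_1$. For these terms we use constant homotopies below.

Next apply functional calculus with a self-map of the circle that collapses the arc $\{|\zeta-1|\leqslant\frac12\}$ to $1$ and is homotopic to the identity relative to $1$. We may thus assume that $u_n=1$ on $P_{S_n}(X_n)$.

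\textbf{Step 3.} Put $\omega_n(p)(t)=u_n((1-t)p+to_n)$. This is a homotopy from $u_n$ to $1$ on $\Delta(X_n)$. Its restriction to $P_{S_n}(X_n)$ takes values in $1+B$, where $B=C_0(0,1)\otimes D\otimes\K$. By Lemma \ref{lem:smooth}, for suitable $W_n$ and $E_n$, the restriction of $\beta^2\circ\omega_n$ to $P_{k_n}(X_n)$ can be deformed to a map with oscillation at most $8\pi/k_n$ on each simplex. The values at $t=0$ and $t=1$ remain equal to $1$ during this deformation.

Now apply the homotopy extension property to the subcomplex
\[\big(P_{k_n}(X_n)\times[0,1]\big)\cup\big(\Delta(X_n)\times\{0,1\}\big)\subseteq\Delta(X_n)\times[0,1].\]
It gives a unitary-valued homotopy $H_n$ from $\beta^2\circ u_n$ to $1$ on all of $\Delta(X_n)$, such that $\osc_{k_n}(H_n)\leqslant8\pi/k_n$. Therefore $(H_n)$ defines a class in $F_1(\mathbf X,(C[0,1]\otimes A_{W_n}\otimes A_{E_n}\otimes D))$. Lemma \ref{lem:formal}(2) yields $\beta_*\beta_*[(u_n)]=0$, and Proposition \ref{prop:bott}, applied twice, yields $[(u_n)]=0$.
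\end{proof}

\end{document}
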